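\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\def\ve{\varepsilon}
\def\vr{\varrho}
\def\mfS{\mathfrak S}
\def\dk{\mathfrak d}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\cX{\mathcal X}
\def\cZ{\mathcal Z}
\def\Av{\mathop{\rm Av}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{Thm}{Theorem}
\newtheorem{Aux}{Theorem}
\renewcommand{\theAux}{\Alph{Aux}}
\newtheorem{Lem}{Lemma}
\newtheorem*{Prop}{Proposition}

\begin{document}

\title{A sieve proof of the bound $E(X)<X^{0.72}$\\
for the exceptional set in Goldbach's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $E(X)$ be the number of even integers up to $X$ which are not sums of two
primes. Hardy and Littlewood \cite{HL} showed in 1924 that the Generalized
Riemann Hypothesis gives $E(X)\ll_\ve X^{1/2+\ve}$. Unconditionally,
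Vinogradov's method led van der Corput, \v Cudakov and Estermann in 1937--38
to $E(X)\ll_B X(\log X)^{-B}$ for every $B$. In 1975 Montgomery and Vaughan
\cite{MV} obtained
\begin{equation}
E(X)\ll X^{1-\delta}
\end{equation}
for some $\delta>0$. The values $\delta=0.05$, $0.086$ and $0.121$ are due to
Chen and Liu \cite{CL}, Li \cite{Li} and Lu \cite{Lu}, respectively. In 2018
Pintz \cite{Pin2} proved the following result, of which we give a new proof.

\begin{Thm}\label{main}
For all sufficiently large $X$ we have $E(X)<X^{0.72}$.
\end{Thm}

Pintz's proof rests on the explicit formula of \cite{Pin1}, on several new
density theorems, on the tables of zeros of Heath-Brown \cite{Hea} and
Xylouris, and on machine computation. Zhao \cite{Zha} refined it to reach
$\delta=0.3$. Recently Pintz and Alth\"ofer \cite{PA} obtained the much better
bound $X^{7/12+\ve}$. Their deduction is short, but it uses \cite{Pin1}
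together with the theorem \cite{OAI} that no Dirichlet $L$-function vanishes
in $\Re s>7/8$, which removes every zero that matters here.

We use none of these results. One application of Buchstab's identity replaces
the counting of zeros over all characters to a given modulus. What remains of
the numerical work is a table of eight lines, which can be checked on a pocket
calculator.

Beyond textbook material we quote Theorems~\ref{dens}--\ref{guo} below. Four
of them were known by 1992. The fifth is Guo's elementary bound \cite{Guo} for
real zeros of real characters, a recent preprint. It replaces the separate
treatment of Siegel zeros in \cite{Pin2}, and it is used only to fix the left
endpoint in the first line of our table.

\section{Notation. Reduction to a single modulus}\label{red}

Throughout, $A=3.57$, $e(u)=e^{2\pi iu}$, $p$ is a prime, and $P^-(n)$ is the
least prime factor of $n$, with $P^-(1)=\infty$. Non-trivial zeros of
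$L$-functions are written $\vr=\beta+i\gamma$ and counted with multiplicity.
In the present section we list the pole $\vr=1$ of $\zeta(s)$ among the zeros.
It has the sign $\epsilon_\vr=1$, and the true zeros have $\epsilon_\vr=-1$.

Let $W$ be even and $W\mid q$. The letter $\psi$ denotes a character mod $W$.
The \emph{class} of a character $\chi$ mod $q$ consists of all the $\chi\psi$.
A \emph{system} is a set of characters mod $q$ from distinct classes, none
from the class of the principal character $\chi_0$. For $(b,W)=1$ and
$0<h\le1$ put
\begin{equation}
\Theta(\chi)=\Theta(\chi;b,x)=\frac{\varphi(W)}{hx}
\sum_{\substack{x<p\le(1+h)x\\ p\equiv b\ (W)}}\chi(p)\log p .
\end{equation}

\begin{Prop}
Fix $W$, $h$, $n_0$ and $C$. If $x$ is large and $q\le Cx^{1/A}$, then every
system $\cX$ of at most $n_0$ characters mod $q$ satisfies
\begin{equation}\label{goal}
\sum_{\chi\in\cX}|\Theta(\chi)|^2\le0.995 .
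\end{equation}
\end{Prop}

In this section we deduce Theorem~\ref{main} from the Proposition. We need the
classical density estimates.

\begin{Aux}\label{dens}
Let $T\ge1$. The number of zeros with $\beta\ge\sigma$, $|\gamma|\le T$ is
$O((qT)^{c(1-\sigma)})$ for all characters mod $q$ together, and
$O((R^2T)^{c(1-\sigma)})$ for all primitive characters of conductor at most
$R$ together. Here $c=2.01$ is admissible for $4/5\le\sigma\le1$, and $c=3$
for $0\le\sigma\le1$.
\end{Aux}

For $\sigma\ge4/5$ this is Theorem~1 of Jutila \cite{Jut}. For
$1/2\le\sigma\le4/5$ see \cite[Ch.~12]{Mon}; the remaining range is trivial.

For $\chi$ mod $q$, with $q\le Cx^{1/A}$, the truncated explicit formula
\cite[Ch.~19]{Dav} gives
\begin{equation}\label{expl}
\frac1{hx}\sum_{x<p\le(1+h)x}\chi(p)\log p
=\sum_{|\gamma|\le x^{0.002}}\epsilon_\vr\,\omega(\vr)x^{\vr-1}+o(1),
\end{equation}
where $\omega(\vr)=h^{-1}\int_1^{1+h}t^{\vr-1}dt$, so that
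$|\omega(\vr)|\le\min(1,3/(h|\gamma|))$. By Theorem~\ref{dens} with $c=3$,
\begin{equation}\label{tail}
\sum_{\chi\bmod q}\ \sum_{\substack{|\gamma|\le x^{0.002}\\ (1-\beta)\log x>H}}
x^{\beta-1}\ll e^{-H/7}.
\end{equation}

We shall choose large constants $H$, $U$ and a small constant $h$, in this
order, and take $X$ large in terms of them. Implied constants in this section
do not depend on these choices.

\medskip\noindent\emph{The circle method.}
Let $m\in(X/2,X]$ be even, $P=X^{0.282}$ and $Q=X/P$. Fix smooth functions
$g$, $g_0$ with values in $[0,1]$, supported in $[1/8,1]$ and $[-2,2]$, and
equal to $1$ on $[1/5,4/5]$ and $[-1,1]$, respectively. Put
\[
S(\alpha)=\sum_n\Lambda(n)g(n/X)e(n\alpha),\qquad
M(\alpha)=\sum_{d\le P}\ \sum_{(a,d)=1}g_0\bigl(dQ(\alpha-a/d)\bigr).
\]
The terms of $M$ have disjoint supports. Split
$R(m)=\int_0^1S(\alpha)^2e(-m\alpha)\,d\alpha$ as $R_1(m)+R_2(m)$ by inserting
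the weights $M$ and $1-M$. If $m$ is not a sum of two primes, then
$R(m)\ll X^{1/2}\log^2X$.

Vinogradov's estimate \cite[Ch.~25]{Dav} gives
$S(\alpha)\ll XP^{-1/2}\log^4X$ on the support of $1-M$. By Parseval's
identity, $R_2(m)=o(X)$ for all but $O(X^{0.719})$ values of $m$. It remains
to show that $\Re R_1(m)\gg X$ with few exceptions.

For each primitive $\chi$ of conductor $r\le P$ we keep the zeros with
$|\gamma|\le X^{0.283}/r$. Put $J(\vr,\eta)=\int x^{\vr-1}g(x/X)e(\eta x)\,dx$.
For $|\eta|\le2/(rQ)$, repeated integration by parts shows that $J$ is
negligible for all higher zeros. Thus on the arc $\alpha=a/d+\eta$ the
explicit formula yields
\begin{equation}\label{arc}
S(\alpha)=\frac1{\varphi(d)}\sum_{\chi\bmod d}\chi(a)\tau(\overline\chi)
\sum_{\vr}\epsilon_\vr J(\vr,\eta)+O(P^{1/2}\log X),
\end{equation}
where $\vr$ runs over the zeros kept for the character inducing $\chi$.

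Write $\ell_\vr=(1-\beta)\log X$. Let $N_r(\ell)$ count the zeros kept for
conductor $r$ with $\beta\ge4/5$ and $\ell_\vr\le\ell$. Apply
Theorem~\ref{dens}, dividing the conductors into $O(1)$ ranges
$[R,RX^{0.001}]$. This gives
\begin{equation}\label{count}
N_r(\ell)\ll e^{0.57\ell},\qquad \sum_rN_r(\ell)\ll e^{1.15\ell}.
\end{equation}
In the same way, $O(X^{1.71(1-\sigma)})$ of all the zeros kept have
$\beta\ge\sigma$.

Now $\int x^{\vr+\overline{\vr'}-2}g(x/X)^2dx\ll
X^{\beta+\beta'-1}(1+|\gamma-\gamma'|)^{-2}$, and each $L$-function has
$O(\log X)$ zeros per unit height. By orthogonality and Plancherel's theorem,
the part of \eqref{arc} with $\beta<4/5$ therefore has square integral
$\ll\log^3X\sum_{\beta<4/5}X^{2\beta-1}\ll X^{0.95}$ over the support of $M$.
Since $\int_0^1|S|^2\ll X\log X$, Cauchy's inequality gives
\begin{equation}\label{pairs}
R_1(m)=\sum_{\beta_1,\beta_2\ge4/5}\epsilon_{\vr_1}\epsilon_{\vr_2}
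\sum_{d\le P}c(d)I_d+o(X).
\end{equation}
Here $\vr_i$ belongs to the primitive character $\chi_i$ mod $r_i$, and
\[
I_d=\int J(\vr_1,\eta)J(\vr_2,\eta)g_0(dQ\eta)e(-m\eta)\,d\eta
\ll Xe^{-\ell_{\vr_1}-\ell_{\vr_2}}.
\]
Further, $c(d)=0$ unless $q_0=[r_1,r_2]$ divides $d$, in which case
\[
c(d)=\frac{\tau(\overline\chi_1)\tau(\overline\chi_2)}{\varphi(d)^2}
\sum_{a\bmod d}\chi_1\chi_2(a)e(-am/d),
\]
both characters being taken mod $d$.

\medskip\noindent\emph{The singular series.}
Let $\mfS(m)\asymp m/\varphi(m)$ be the usual singular series and $c_k(m)$
Ramanujan's sum. The evaluation of Gauss sums \cite[Lemmas~5.1--5.4]{MV} shows
that $c(d)=0$ unless $d=q_0k$ with $(k,q_0)=1$, and that
\begin{equation}\label{mult}
c(q_0k)=c(q_0)\frac{\mu^2(k)c_k(m)}{\varphi(k)^2},\qquad
|c(q_0)|\le\frac{\sqrt{r_1r_2q_1}}{\varphi(q_0)\varphi(q_1)},\qquad
q_1=\frac{q_0}{(q_0,m)} .
\end{equation}
It also shows that $c(q_0)=0$ unless the conductor of $\chi_1\chi_2$ divides
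$q_1$. That conductor is a multiple of $k_1k_2$, where $k_i=r_i/(r_1,r_2)$.
Since $r_1r_2=q_0^2/(k_1k_2)$, summation over $k$ gives
\begin{equation}\label{abs}
\sum_d|c(d)|\ll\mfS(m)\min\bigl(q_1^{-0.4},(k_1k_2)^{-0.9}\bigr).
\end{equation}

Let $q$ be any multiple of $q_0$, and take both characters mod $q$. Detecting
the congruence $a+a'\equiv m\pmod q$ by additive characters, we find
\[
\sum_{d\mid q}c(d)=\frac q{\varphi(q)^2}\sum_{a\bmod q}
\overline\chi_1(a)\overline\chi_2(m-a).
\]
By \eqref{mult}, the remaining Euler factors, at $p\nmid q$, do not depend on
the characters. Comparison with the trivial pair gives
\begin{equation}\label{local}
\sum_dc(d)=\mfS(m)\Av_a\overline\chi_1(a)\overline\chi_2(m-a),
\end{equation}
where $\Av$ is the average over $a$ mod $q$ with $(a(m-a),q)=1$.

\medskip\noindent\emph{The choice of the modulus.}
For fixed $r_1$, H\"older's inequality and \eqref{count} give
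\[
\sum_{r_2}\frac{N_{r_2}(j)}{(k_1k_2)^{0.9}}
\ll\Bigl(\sum_rN_r(j)^5\Bigr)^{1/5}\ll e^{0.686j}.
\]
Also $\sum_{\ell_\vr\le j}e^{-\ell_\vr}\ll e^{0.15j}$. So the pairs in
\eqref{pairs} with $j-1<\max(\ell_{\vr_1},\ell_{\vr_2})\le j$ contribute
$O(\mfS(m)Xe^{-0.16j})$. With an error $O(\mfS(m)Xe^{-H/10})$ we may thus
restrict \eqref{pairs} to the set $\cR$ of zeros with $\ell_\vr\le H$. Its
size is bounded in terms of $H$.

Let $Q_0$ be the least common multiple of the conductors occurring in $\cR$,
and put
\begin{equation}
W=U!,\qquad q=W\cdot(Q_0,m).
\end{equation}
As $Q_0\le X^{|\cR|}$ has $X^{o(1)}$ divisors, we have $(Q_0,m)\le X^{1/A}$
for all but $X^{1-1/A+o(1)}$ values of $m$. We discard those values. If
$q_1\le U$ then $q_0\mid q$. By \eqref{abs}, each pair with $q_0\nmid q$
therefore contributes $O(\mfS(m)XU^{-0.4})$.

Consider a pair with $q_0\mid q$. By \eqref{mult}, the sum of $|c(d)|$ over
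$d>X^{0.2815}$ is $o(1)$. For smaller $d$ we use
$I_d=\int I(m+dQy)\widehat g_0(y)\,dy$, where
\[
I(t)=\int x^{\vr_1-1}(t-x)^{\vr_2-1}g(x/X)g((t-x)/X)\,dx .
\]
Let $\Gamma=1+|\gamma_1|+|\gamma_2|$. Then $I'(t)\ll\Gamma$. Also
$I(t)\ll X\Gamma^{-1/2}$, by the first derivative test if $\gamma_1\gamma_2<0$
and by the second derivative test otherwise. Since $dQ=o(X)$ and
$\omega(\vr_i)=1+O(h\Gamma)$, we get
\[
I_d-\omega(\vr_1)\omega(\vr_2)I(m)\ll X\min(\Gamma^{-1/2},h\Gamma)\ll h^{1/3}X .
\]
Together with \eqref{local}, this proves
\begin{align}\label{model}
\frac{R_1(m)}{\mfS(m)}&=\int g\Bigl(\frac xX\Bigr)g\Bigl(\frac{m-x}X\Bigr)
\Av_af(a,x)f(m-a,m-x)\,dx\\
&\quad+O\bigl(Xe^{-H/10}+X|\cR|^2(U^{-0.4}+h^{1/3})\bigr),\nonumber
\end{align}
where, the inner sum being over the zeros belonging to $\chi$,
\[
f(a,x)=\sum_{\chi\bmod q}\overline\chi(a)
\sum_{\vr\in\cR}\epsilon_\vr\,\omega(\vr)x^{\vr-1}.
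\]

\medskip\noindent\emph{Application of the Proposition.}
If $t\equiv1\pmod W$, then $m-ta\equiv t(m-a)\pmod q$, because $q\mid Wm$.
Substituting $ta$ for $a$, with $(t,q)=1$, shows that the average in
\eqref{local} vanishes unless $\chi_1$ and $\overline\chi_2$ lie in the same
class.

Split $f$ according to classes; at most $|\cR|$ of them occur. The class of
$\chi_0$ gives $1+o(1)$, since its true zeros in $\cR$ have bounded conductor
and hence $|\gamma|\to\infty$. By \eqref{expl} and \eqref{tail}, the class of
any other $\chi$ gives $\overline\chi(a)\Theta(\chi;a,x)$, with errors whose
absolute values sum to $O(e^{-H/10})$. By Cauchy's inequality and
\eqref{goal}, the average in \eqref{model} has real part at least $0.004$ once
$H$ is large.

The weight in \eqref{model} has integral at least $X/10$. A suitable choice of
$H$, $U$, $h$ now gives $\Re R_1(m)\gg X$. Hence
\begin{equation}\label{end}
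E(X)-E(X/2)\ll X^{1-1/A+o(1)},\qquad 1-1/A<0.7199 .
\end{equation}
Summing over dyadic ranges, we see that the Proposition implies
Theorem~\ref{main}.

\section{Methods}

The treatment of the major arcs above follows Montgomery and Vaughan
\cite{MV}. The ideas of keeping boundedly many zeros, passing to one modulus
and grouping characters into classes are Pintz's \cite{Pin1,Pin2}. The
difference is that Pintz replaces each term by its absolute value and bounds
a sum over zeros. His bound for the total weight of the zeros mod $q$ exceeds
$7$, so their distribution among the classes has to be followed closely.

We return to the primes instead. A sieve shows that $\sum|\Theta(\chi)|$ is
essentially at most $1.79$ (Theorem~\ref{wiener}). It is then enough to show
that $|\Theta(\chi)|<0.54$ for each class separately, with some extra care for
the zero nearest to the line $\Re s=1$. For this, crude information on the
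zeros suffices (Theorems~\ref{jensen} and~\ref{pos}).

Theorem~\ref{wiener} appears to be new, but its ingredients are not.
Combining a sieve majorant and Burgess's bound in the Hal\'asz--Montgomery
inequality, as in Lemma~\ref{primes}, goes back at least to Schlage-Puchta
\cite{SP}; see also Matom\"aki and Ter\"av\"ainen \cite{MT}. Products of primes
are estimated through character sums in the sieve proofs of Linnik's theorem
\cite{FI,MMT}. Theorem~\ref{jensen} is the Bohr--Landau--Carlson method of
counting zeros with a mollifier. Theorem~\ref{pos} uses positivity arguments of
Heath-Brown \cite{Hea}, and its first part is a form of Theorem~I of
\cite{Pin2}. We use a Gaussian kernel, for which the required comparison,
verified in \cite{Pin2} by computer for another kernel, takes three lines.

\section{Auxiliary results}

We first list the results which are quoted.

\begin{Aux}[Burgess \cite{Bur}]\label{burg}
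If $\chi\ne\chi_0$ is a character mod $q$, then
$\sum_{n\le N}\chi(n)\ll_\ve N^{2/3}q^{1/9+\ve}$.
\end{Aux}

Let $\gamma_0$ be Euler's constant and $\dk$ Dickman's function. Thus
$\dk(u)=1$ for $u\le1$, and $u\dk'(u)=-\dk(u-1)$ for $u>1$. From
$u\dk(u)=\int_{u-1}^u\dk\le\dk(u-1)$ we get $\dk(u)\le e^{1-u}$. We also use
the standard values $\int_0^\infty\dk=e^{\gamma_0}$, $\int_3^\infty\dk<0.022$
and $\dk(5)<0.0004$.

\begin{Aux}[The linear sieve {\cite[Theorem~9.7]{Nat}}]\label{sieve}
Let $a_n\ge0$ be supported on finitely many integers coprime to $q$. Put
$Z=\sum a_n$ and $V=\prod_{p<z,\,p\nmid q}(1-1/p)$. For every $\delta>0$ there
is a constant $C_\delta$ such that for $D\ge z\ge2$ and $u=\log D/\log z$,
\[
ZV\bigl(F_-(u)-\delta e^{-u}\bigr)-R\le\sum_{P^-(n)\ge z}a_n\le
ZV\bigl(F_+(u)+\delta e^{-u}\bigr)+R,
\]
where $R$ is the sum of $|\sum_{d\mid n}a_n-Z/d|$ over $d\le C_\delta D$ with
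$(d,q)=1$. The sieve functions satisfy $F_+(u)=2e^{\gamma_0}/u$ for $u\le3$,
$F_-(u)=0$ for $u\le2$, and $F_+(u)-F_-(u)=2e^{\gamma_0}\dk(u-1)/u$.
\end{Aux}

Write $\cL=\log q$. Put $\phi_\chi=1/4$ if $\chi$ has order at most $\cL$, and
$\phi_\chi=1/3$ otherwise.

\begin{Aux}[Heath-Brown {\cite[Lemmas~5.2, 5.3]{Hea}}]\label{hb}
Let $f$ be real and continuous on $[0,\infty)$, with $f(0)=1$. Suppose that
$f$ vanishes on $[u_0,\infty)$ and has a bounded continuous second derivative
on $(0,u_0)$. Let $\widetilde f$ be its Laplace transform, and for $|t|\le\cL$
put
\[
K(t,\chi)=\cL^{-1}\sum_n\Lambda(n)\chi(n)n^{-1-it}f(\cL^{-1}\log n).
\]
Then $K(t,\chi_0)=\widetilde f(it\cL)+o(1)$ as $q\to\infty$. For every $\ve>0$
there is $\delta>0$ such that for large $q$ and all $\chi\ne\chi_0$,
\[
\Re K(t,\chi)\le-\sum_{|1+it-\vr|\le\delta}
\Re\widetilde f\bigl((1+it-\vr)\cL\bigr)+\phi_\chi/2+\ve .
\]
\end{Aux}

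\begin{Aux}[Guo {\cite[Theorem~1.1]{Guo}}]\label{guo}
If $\chi$ is a primitive quadratic character of conductor $r\ge3$, every real
zero $\beta\in(0,1)$ of $L(s,\chi)$ satisfies $(1-\beta)\log r>1/100$.
\end{Aux}

This is an explicit form of OpenAI's elementary theorem that Siegel zeros do
not exist (see also Kerr \cite{Ker}). Its proof is independent of \cite{OAI}.

We turn to the results which will be proved here. From now on we adopt the
hypotheses of the Proposition. Multiplying $q$ by a power of $2$ leaves the
$\Theta(\chi)$ unchanged, so we may assume
\begin{equation}
q\asymp x^{1/A}.
\end{equation}
Implied constants may now depend on all fixed parameters, and $x$ is large.
We write $\|\cdot\|$ for the $\ell^2$-norm over $\cX$. For a zero $\vr$ we put
$\lambda=(1-\beta)\cL$.

\begin{Aux}\label{wiener}
We can write $\Theta=\Theta'+\Theta''$ with
$\sum_{\chi\in\cX}|\Theta'(\chi)|\le1.79$ and $\|\Theta''\|\le0.001$.
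\end{Aux}

\begin{Aux}\label{jensen}
Fix $\nu\ge1$ and $T\ge3$. For every class other than that of $\chi_0$, the
zeros with $|\gamma|\le T$ and $\lambda\le\nu$ of its $L$-functions satisfy
\begin{equation}
\sum(\nu-\lambda)\le150\,\nu e^{0.67\nu}.
\end{equation}
\end{Aux}

For fixed $T$, let $\cZ$ be the multiset of pairs $(\chi,\vr)$ with $\chi$ mod
$q$, $L(\vr,\chi)=0$, $|\gamma|\le T$ and $\lambda\le5$. Its size is bounded,
by Theorem~\ref{dens}, and the class of $\chi_0$ does not occur in it. Complex
conjugation is an involution of $\cZ$, fixing the real zeros of real
characters. Put
\begin{equation}\label{mills}
F(\lambda)=\int_0^\infty e^{-\lambda u-u^2/2}\,du
=\sqrt{\frac\pi2}\,e^{\lambda^2/2}
-\Bigl(\lambda+\frac{\lambda^3}3+\frac{\lambda^5}{3\cdot5}+\cdots\Bigr).
\end{equation}
This function decreases on the real axis, and $F(5)>1/6$.

\begin{Aux}\label{pos}
The following inequalities hold up to an error $o(1)$.
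\begin{enumerate}
\item[\rm(a)] The elements of $\cZ$ from one class satisfy
$\sum(F(\lambda)-1/6)^2\le F(0)^2$. If the class is self-conjugate, $1/6$ may
be replaced by $1/8$.
\item[\rm(b)] If $(\chi_1,\vr_1)$ and $(\chi_2,\vr_2)$ are distinct,
non-conjugate elements of $\cZ$, then
$F(\lambda_1)+F(\lambda_2)\le F(0)+1/3+\phi_{\chi_1}/2$.
\item[\rm(c)] If $(\chi_1,\vr_1)\in\cZ$ and $\chi_1$ is not real, then
$2(F(\lambda_1)-1/6)^2\le F(0)(F(0)+1/6)$.
\end{enumerate}
\end{Aux}

\section{Proof of Theorem~\ref{wiener}}

Let $\ve=10^{-4}$. In the two lemmas below, $w\colon[0,2]\to[0,1]$ has total
variation $O(1)$ and integral $\gg1$, and is extended by zero. We assume
\begin{equation}\label{level}
\log z\gg\cL,\qquad z^{1/2}\le D\le y^{1-\ve}q^{-1/3},
\end{equation}
and put $u=\log D/\log z$ and $Y=y\varphi(W)^{-1}\int w$.

\begin{Lem}\label{rough}
Uniformly in these parameters,
\[
\Bigl\|\sum_{\substack{n\equiv b\ (W)\\P^-(n)\ge z}}\chi(n)w(n/y)\Bigr\|
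\le\frac Y{\log D}\bigl(\dk(u-1)+o(ue^{-u})\bigr)+O(y^{1-\ve/4}).
\]
\end{Lem}

\begin{proof}
Let $B=\sum_{\chi\in\cX}c_\chi\chi$ with $\|c\|\ll1$. We sift the sequence
\begin{equation}\label{seq}
a_n=|\chi_0(n)+B(n)|^2w(n/y)1_{n\equiv b\ (W)} .
\end{equation}
Expand the square and detect the congruence by the characters $\psi$. As $\cX$
is a system, only the diagonal terms with principal $\psi$ give a principal
character. So Theorem~\ref{burg} shows, for $(d,q)=1$ and any $\ve'>0$, that
\[
\sum_{d\mid n}a_n=(1+\|c\|^2)\frac{\varphi(q)}q\,\frac Yd
+O\bigl((y/d)^{2/3}q^{1/9+\ve'}\bigr).
\]
Hence $R\ll y^{1-\ve/4}$ in Theorem~\ref{sieve}. By Mertens' theorem,
$V\varphi(q)/q\sim e^{-\gamma_0}/\log z$.

Take $\|c\|=1$. Subtract the lower bound of Theorem~\ref{sieve} for $-B$ from
the upper bound for $B$. (If $u<1$, use the upper bound with $z=D$ and the
lower bound $0$.) Since $|\chi_0+B|^2-|\chi_0-B|^2=4\Re B$, we find that
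$\Re\sum B(n)w(n/y)$, summed as in the lemma, is at most the stated bound.
The lemma follows on maximizing over $c$.
\end{proof}

\begin{Lem}\label{primes}
If $w$ is the indicator function of $(1,1+\eta]$ with fixed $\eta\le1$, then
\[
\Bigl\|\sum_{p\equiv b\ (W)}\chi(p)w(p/y)\Bigr\|
\le\frac Y{\log y}\Bigl(\frac{2\log y}{\log D}-1+o(1)\Bigr)^{1/2}.
\]
\end{Lem}

\begin{proof}
The sum contains $\Pi\sim Y/\log y$ primes not dividing $q$. Let $c_\chi$ be
the mean of $\overline\chi(p)$ over them, so that the mean of $1+B(p)$ is
$1+\|c\|^2$. Cauchy's inequality and the upper bound for \eqref{seq} with
$z=D^{1/2}$ give
\[
\Pi(1+\|c\|^2)^2\le\sum_pa_p\le(1+\|c\|^2)\frac{(2+o(1))Y}{\log D}. \qedhere
\]
\end{proof}

Now put $\kappa=0.094>\ve+1/(3A)$. Then $D=yx^{-\kappa}$ satisfies the upper
bound in \eqref{level} for $y\le x$. Let $I=(x,(1+h)x]$ and
$z=x^{(1-\kappa)/6}=x^{0.151}$. By Buchstab's identity, with all products
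restricted to the residue $b$ mod $W$,
\begin{equation}\label{buch}
\sum_{p\in I}\chi(p)=\sum_{\substack{n\in I\\P^-(n)\ge z}}\chi(n)
-\sum_{z\le p\le\sqrt{2x}}\chi(p)\sum_{\substack{pk\in I\\P^-(k)\ge p}}\chi(k).
\end{equation}
Multiplied by $\varphi(W)\log x/(hx)$, the left side becomes
$\Theta(\chi)+o(1)$. Let $\Theta''(\chi)$ be the first sum on the right,
multiplied by the same factor. Lemma~\ref{rough} with $u=6$ gives
$\|\Theta''\|\le\dk(5)/0.906+o(1)<0.001$.

In the double sum, divide the range of $p$ into intervals $(y,(1+\eta)y]$,
with $\eta$ small and fixed. Replace the conditions on $k$ by $yk\in I$ and
$P^-(k)\ge y$. By the upper bound sieve, the first change affects
$O(\eta x/\log x)$ pairs $(p,k)$. The second concerns only those $k$ which
have a prime factor in the same interval as $p$, and affects $O(x/\log^2x)$
pairs. The normalized error is thus $O(\eta)+o(1)$, with an implied constant
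independent of $\eta$.

Once $p$ mod $W$ is fixed as well, the variables are separated. Sum the
absolute values over $\chi\in\cX$ by Cauchy's inequality. With $y=x^v$, apply
Lemma~\ref{primes} to $p$ with $D=x^{v-\kappa}$, and Lemma~\ref{rough} to $k$
with $D=x^{1-v-\kappa}$. Summing over the residues and the intervals, we
obtain for $\Theta'=\Theta-\Theta''$
\[
\sum_{\chi\in\cX}|\Theta'(\chi)|\le K_0+O(\eta)+o(1),
\]
where, with $u=(1-\kappa-v)/v$,
\begin{equation}
K_0=\int_{0.151}^{1/2}\sqrt{\frac{v+\kappa}{v-\kappa}}\,
\frac{\dk(u-1)\,dv}{v(1-\kappa-v)}
=\frac1{0.906}\int_{0.812}^5\sqrt{\frac{1+0.094u}{0.812-0.094u}}\,
\dk(u-1)\frac{du}u .
\end{equation}
The last square root is convex in $u$. Checking $u=0.812$, $3$ and $5$, we see
that it is at most $1.082+0.158u+0.101\max(0,u-3)$. As $\dk(u-1)/u=-\dk'(u)$
for $u>1$, it follows that
\[
K_0\le\frac{1.082(1-\log0.812)+0.158(0.188+e^{\gamma_0})+0.101\cdot0.022}{0.906}
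<1.789 .
\]
Taking $\eta$ small enough proves Theorem~\ref{wiener}.

\section{Proof of Theorem~\ref{jensen}}

Let $\chi$ lie in the class. Put $z=q^{1/(2\nu)}$ and
$\sigma=1-\nu/\cL=1-1/(2\log z)$, and define
\[
G_\psi(s)=L(s,\chi\psi)\prod_{p<z}\Bigl(1-\frac{\chi\psi(p)}{p^s}\Bigr),\qquad
B_\psi(y)=\sum_{\substack{1<n\le y\\P^-(n)\ge z}}\chi\psi(n)(n/y)^{T-\sigma}.
\]
Let $B(y,b)$ be the last sum with $\chi$ in place of $\chi\psi$ and with
$n\equiv b\pmod W$. Write $u=\log(y^{1-\ve}q^{-1/3})/\log z$, with
$\ve=10^{-4}$ as before. Then
\begin{equation}\label{Bb}
|B(y,b)|\le\frac y{T\varphi(W)\log z}\times
\begin{cases}2.1,&u\le2,\\0.6\,e^{2-u},&u>2.\end{cases}
\end{equation}
Indeed, the sum is empty for $y<z$. For $y\ge z$ the first bound follows by
discarding $\chi$ and applying Theorem~\ref{sieve} to the progression, with
level and sifting limit $z^{0.99}$. The second follows from Lemma~\ref{rough}
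and $\dk(u-1)\le e^{2-u}$.

We have $y^{2-2\sigma}=\exp((u+2\nu/3)/(1-\ve))$. So orthogonality and
\eqref{Bb} give
\begin{equation}\label{ms}
\sum_\psi\int_1^\infty|B_\psi(y)|^2\frac{dy}{y^{2\sigma+1}}
\le\frac{1.001(2.1^2+0.6^2)e^2e^{0.67\nu}}{T^2\log z}
\le\frac{71\nu e^{0.67\nu}}{T^2\cL}.
\end{equation}
Moreover,
\[
\frac{G_\psi(s)-1}{s+T-\sigma}=\int_1^\infty B_\psi(y)y^{-s-1}dy,
\]
first for $\Re s>1$, and then for $\Re s\ge\sigma$ by \eqref{Bb}.

The function $\Phi=1-(G_\psi-1)^2$ is holomorphic and of polynomial growth in
$\Re s\ge\sigma$. It vanishes at the zeros of $L(s,\chi\psi)$ and satisfies
$\log|\Phi|\le|G_\psi-1|^2$. At $s_0=\sigma+T$ it equals $1+O(1/z)$. Apply
Jensen's formula for this half-plane at $s_0$, and then Plancherel's theorem:
\begin{align*}
\frac12\sum_{\beta>\sigma}
\log\frac{(T+\beta-\sigma)^2+\gamma^2}{(T-\beta+\sigma)^2+\gamma^2}
&\le\frac T\pi\int\frac{|G_\psi(\sigma+it)-1|^2}{T^2+t^2}\,dt+O(1/z)\\
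&=2T\int_1^\infty|B_\psi(y)|^2\frac{dy}{y^{2\sigma+1}}+O(1/z).
\end{align*}
All terms on the left are positive, and a zero with $|\gamma|\le T$
contributes at least $(1-o(1))(\nu-\lambda)/(T\cL)$. Summing over $\psi$ and
using \eqref{ms} proves Theorem~\ref{jensen}.

\section{Proof of Theorem~\ref{pos}}

For $\lambda\ge0$ and real $t$ we have
\begin{equation}\label{gauss}
\Re F(it)=F(0)e^{-t^2/2},\qquad \Re F(\lambda+it)\ge F(\lambda)e^{-t^2/2}.
\end{equation}
Indeed, on $u\ge0$ the function $e^{-\lambda u}$ is a positive mixture of the
functions $e^{-au^2}$, $a\ge0$. The cosine transform of $e^{-(1/2+a)u^2}$ is
its integral multiplied by $e^{-t^2/(2+4a)}$, and this factor is at least
$e^{-t^2/2}$.

Apply Theorem~\ref{hb} with $f(u)=e^{-u^2/2}\max(0,1-u/u_0)$. For
$\lambda\ge0$, $f(|u|)e^{-\lambda|u|}$ is a product of positive definite
functions. Hence $\Re\widetilde f\ge0$ in the closed right half-plane, and any
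zeros may be dropped from the sum in Theorem~\ref{hb}. In that half-plane
$\widetilde f\to F$ uniformly as $u_0\to\infty$. Since $\cZ$ is bounded, we
may let $u_0\to\infty$ slowly and write $F$ for $\widetilde f$. We omit the
errors $o(1)$ below.

Let $\mathbb E$ be the average over $n$ with weight
$\Lambda(n)\chi_0(n)n^{-1}f(\cL^{-1}\log n)$. For the elements
$(\chi_j,\vr_j)$ of $\cZ$ put
\[
\omega_j(n)=\chi_j(n)n^{-i\gamma_j},\qquad \pi_j=\frac{F(\lambda_j)}{F(0)},\qquad
\xi_j=\frac{\phi_{\chi_j}}{2F(0)}\le\xi=\frac1{6F(0)} .
\]
Let $G_{jk}=\exp(-(\gamma_j-\gamma_k)^2\cL^2/2)$ if $\chi_j=\chi_k$, and
$G_{jk}=0$ otherwise. Theorem~\ref{hb} and \eqref{gauss} give
\begin{equation}\label{one}
-\Re\mathbb E\,\omega_j\ge\sum_k\pi_kG_{jk}-\xi_j .
\end{equation}
(A zero outside the disc in that theorem has $G_{jk}=o(1)$.) Further,
\begin{equation}\label{two}
\Re\mathbb E\,\omega_j\overline\omega_k\
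\begin{cases}
=G_{jk}&\text{if $\chi_j$, $\chi_k$ lie in the same class,}\\
\le\xi&\text{otherwise.}
\end{cases}
\end{equation}
For distinct characters of one class this is the prime number theorem for
progressions mod $W$. In the other cases it is Theorem~\ref{hb}.

\smallskip
(a) Let $j$, $k$ run over one class. Put $c_j=\pi_j-\xi>0$ and
$\Sigma=\sum c_jc_kG_{jk}$. Since $G_{jk}\ge0$ and $G_{jj}=1$, the right side
of \eqref{one} is at least $\sum_kc_kG_{jk}$. By Cauchy's inequality and
\eqref{two},
\[
\Sigma\le-\Re\mathbb E\sum_jc_j\omega_j\le\Sigma^{1/2}.
\]
Thus $\sum c_j^2\le\Sigma\le1$. In a self-conjugate class all characters have
order at most $2\varphi(W)$, so $\xi$ may be replaced by $1/(8F(0))$.

\smallskip
(b) Replacing the second element by its conjugate $\bar2$ if necessary, we may
assume $G:=G_{12}\ge G_{1\bar2}$. By \eqref{one} and \eqref{two},
\[
0\le\mathbb E\,(1+\Re\omega_1)(1+\Re\omega_2)
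\le1-(\pi_1+\pi_2)(1+G)+\xi_1+\xi+(G+\xi).
\]
Hence $\pi_1+\pi_2\le1+\xi_1+2\xi$.

\smallskip
(c) Here $\chi_1\ne\overline\chi_1$, so $\Re\mathbb E\,\omega_1^2\le\xi$ by
\eqref{two}. Therefore
$(\pi_1-\xi)^2\le\mathbb E\,(\Re\omega_1)^2\le(1+\xi)/2$.
This proves Theorem~\ref{pos}.

\section{Proof of Theorem~\ref{main}}

By Section~\ref{red} it remains to prove \eqref{goal}. Write $\Theta(\chi)$ as
a sum over the characters $\chi\psi$ and apply \eqref{expl}. By \eqref{tail},
we can fix $H$ so that the zeros with $(1-\beta)\log x>H$ contribute less than
$10^{-4}$. The other zeros are bounded in number, so we can fix $T\ge3$ so
that those with $|\gamma|>T$ also contribute less than $10^{-4}$.

For the rest, $x^{\beta-1}\sim e^{-A\lambda}$. To the zeros with
$k<\lambda\le k+1$, $k\ge5$, apply Theorem~\ref{jensen} with $\nu=k+2$.
Together they contribute at most
$\sum_{k\ge5}150(k+2)e^{0.67(k+2)-Ak}<0.0022$. Hence
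\begin{equation}\label{class}
|\Theta(\chi)|\le\sum e^{-A\lambda}+0.0025,
\end{equation}
the sum being over the elements of $\cZ$ in the class of $\chi$.

Put
\[
\Delta(\lambda)=\frac{F(\lambda)-1/6}{F(0)},\qquad
r(\lambda)=\frac{e^{-A\lambda}}{\Delta(\lambda)^2}.
\]
The function $r$ decreases on $[0,5]$. Indeed, as $F'=\lambda F-1$, this
amounts to $F(\lambda)\ge2.595/(3.57+2\lambda)$. The log-convexity of $F$
gives $F(\lambda)\ge2/(\lambda+\sqrt{\lambda^2+4})$. It remains to see that
$2.595\sqrt{\lambda^2+4}\le7.14+1.405\lambda$, which holds at $0$ and $5$, and
so between them by convexity.

Let $(\chi_1,\vr_1)$ be an element of $\cZ$ with least $\lambda=\lambda_1$.
Call it and its conjugate the \emph{leading} zeros. Let $\lambda_2$ be the
least $\lambda$ among the other elements. (A missing value is taken to be $5$;
if $\cZ$ is empty, the last line of the table below applies.) There are three
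cases.

\begin{enumerate}
\item[I.] $\chi_1$ and $\vr_1$ are real, so there is one leading zero. Then
$\lambda_1>0.01$ by Theorem~\ref{guo}.
\item[II.] There are two leading zeros, in different classes.
Theorem~\ref{pos}(c) gives $F(\lambda_1)<1.1100$, so $\lambda_1>0.157$.
\item[III.] There are two leading zeros, in one self-conjugate class.
Theorem~\ref{pos}(a) gives $F(\lambda_1)<1.0113$, so $\lambda_1>0.28$.
\end{enumerate}

Suppose that $\lambda_1\ge l_1$ and $\lambda_2\ge l_2$. Choose
\[
r\ge r(l_2),\qquad \delta\ge\max\bigl(0,e^{-Al_1}-r\Delta(l_1)^2\bigr),
\qquad r'=r+0.003 .
\]
Since $r(\lambda)$ and $\Delta(\lambda)$ decrease, we have
$e^{-A\lambda}\le r\Delta(\lambda)^2+\delta$ for a leading zero, and
$e^{-A\lambda}\le r\Delta(\lambda)^2$ for the other elements of $\cZ$. By
\eqref{class} and Theorem~\ref{pos}(a), a class containing $j$ leading zeros
has $|\Theta(\chi)|\le r'+j\delta$. Now use
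\[
|\Theta|^2=|\Theta|\min(|\Theta|,r')+|\Theta|\max(0,|\Theta|-r'),
\]
and apply Theorem~\ref{wiener} to the first term. This gives
\begin{equation}\label{final}
\|\Theta\|^2\le S_0+0.001\|\Theta\|,\qquad
S_0=1.79\,r'+\begin{cases}
\delta(r'+\delta)&\text{in Case I,}\\
2\delta(r'+\delta)&\text{in Case II,}\\
2\delta(r'+2\delta)&\text{in Case III.}
\end{cases}
\end{equation}

To find $l_2$ we use Theorem~\ref{pos}(b). It gives
$F(\lambda_1)+F(\lambda_2)<1.7534$ in all cases, and
$F(\lambda_1)+F(\lambda_2)<1.7117$ in Case~I, where $\phi_{\chi_1}=1/4$. In
each line of the table, $\lambda_1$ lies between $l_1$ and the value of $l_1$
in the next line. In the last line $\lambda_1\ge0.45$, and there we use
$\lambda_2\ge\lambda_1$ to find $l_2$. The values of $F$ come from
\eqref{mills}. The last column bounds $S_0$ in the worst of the cases listed.

\begin{center}
\begin{tabular}{l|ll|ll|ll|l}
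Cases&$l_1$&$F(l_1)$&$l_2$&$F(l_2)$&$r$&$\delta$&$S_0<$\\\hline
I&0.01&1.24338&1.70&0.47385&0.039&0.937&0.993\\
I&0.015&1.23845&1.55&0.50472&0.055&0.908&0.981\\
I&0.04&1.21430&1.10&0.62274&0.149&0.763&0.971\\
I, II&0.157&1.11056&0.95&0.67329&0.207&0.454&0.979\\
I, II&0.19&1.08384&0.78&0.73969&0.296&0.349&0.988\\
I--III&0.28&1.01599&0.67&0.78883&0.372&0.198&0.977\\
I--III&0.35&0.96783&0.55&0.84900&0.474&0.093&0.978\\
I--III&0.45&0.90522&0.49&0.88201&0.534&0.016&0.980
\end{tabular}
\end{center}

Thus $S_0<0.993$ always, and \eqref{final} gives $\|\Theta\|^2\le0.995$. This
proves the Proposition, and Theorem~\ref{main} follows from \eqref{end}.

\end{document}
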